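# A product potential for mean-biased balanced allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Los, Sauerwald and Sylvester proved that allocation processes which favour bins of below-average load, such as Mean-Thinning and Twinning, keep all $n$ loads within $O(\log n)$ of the average with high probability, however many balls are allocated. We give a short, elementary proof. It uses a single potential, the product of a potential for the heavy bins and one for the light bins. It gives an exponential moment bound, and it allows real weights and a bias that vanishes with $n$. We also give a short proof of their companion theorem on filling processes.

## 1. Results

There are $n\ge3$ bins, initially empty, and $x^t$ is the load vector after $t$ rounds. Write $\langle z\rangle=\frac1n\sum_i z_i$ and $z^\pm=\max(\pm z,0)$. Functions act on vectors coordinatewise. The centred loads are $y^t=x^t-\langle x^t\rangle$. We write $\mathbb E_t$ for expectation given the history up to time $t$, and $\Delta Z=Z^{t+1}-Z^t$. We drop $t$ when discussing a single round.

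Bin $i$ is *overloaded* if $y_i\ge0$ and *underloaded* otherwise. Let $\delta$ be the current fraction of overloaded bins. In each round the process ranks the bins by load, breaking ties as it likes. It then chooses a bin $I$ according to a probability vector $p$, which may depend on the history.

A *top set* consists of the $k$ heaviest bins, where $1\le k\le\delta n$. A *bottom set* consists of the $k$ lightest bins, where $1\le k\le(1-\delta)n$.

### The theorems of Los, Sauerwald and Sylvester

A **mean-biased** (or *non-filling*) process adds $w_+$ balls to $I$ if $I$ is overloaded, and $w_-$ balls otherwise, where $1\le w_+\le w_-$ are constants. Let $P$ be the total probability of the overloaded bins. One of the following two conditions is required to hold throughout.

* **(P)** For constants $k_1,k_2\in(0,1]$, the average of $np_i$ is at most $1-k_1(1-\delta)$ on every top set, and at least $1+k_2\delta$ on every bottom set.
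* **(W)** We have $w_+<w_-$. The average of $np_i$ is at most $1$ on every top set, and at least $(1-P)/(1-\delta)$ on every bottom set.

Condition (P) covers the class $\mathcal P_3\cap\mathcal W_2$ of [1], which imposes the same inequalities bin by bin. Condition (W) covers the class $\mathcal P_2\cap\mathcal W_3$ of [1]. In that class, $np_i\le1$ on overloaded bins, and $p$ is nondecreasing from heaviest to lightest, which gives the bound on bottom sets. The larger classes treated in [2] also satisfy (P) or (W). Mean-Thinning satisfies (P), and Twinning satisfies (W).

**Theorem A** ([1] for $c=3$, [2] for $c=4$). *For every mean-biased process and every $c>0$ there is a constant $K$ such that, for all $t$,*
$$\Pr\Big[\max_i|y_i^t|\le K\log n\Big]\ge1-n^{-c}.$$

A **filling** process satisfies the following two conditions, where $\mu$ is the mean load at the start of the round.

* **(F1)** For every $k$, the $k$ heaviest bins have total probability at most $k/n$.
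* **(F2)** If $I$ is overloaded, it receives one ball. Otherwise $1+\lceil-y_I\rceil$ balls are distributed among the bins. Every receiving bin ends with load at most $\mu+2$, and all but at most two receiving bins end below $\mu$.

These follow from conditions $\mathcal P_1$ and $\mathcal W_1$ of [1]. Packing is the main example.

**Theorem B** ([1, 3] for $c=2$). *For every $c>0$ there is a constant $K$ such that, for every filling process and all $t$,*
$$\Pr\Big[\max_i y_i^t\le K\log n\Big]\ge1-n^{-c}.$$

### Previous proofs

Theorem A is the main technical result of [1]. Its difficulty is that the pull on the heavy bins vanishes as $\delta\to1$, and the pull on the light bins vanishes as $\delta\to0$. The drift theorems of Peres, Talwar and Wieder [4] and of Los and Sauerwald [5] require a bias at a fixed quantile, so they do not directly give the result. Indeed, the usual potential $\sum_i e^{\alpha|y_i|}$ can increase in expectation even when it is very large [1].

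The proof in [1] therefore shows that $\delta$ is often bounded away from $0$ and $1$. It uses an absolute-value potential, a quadratic potential and two exponential potentials, a "mean quantile stabilization" lemma, concentration inequalities, and separate recovery and stabilization phases. The refined treatment [2] is the latest proof I know. It also rests on quantile stabilization and the interplay of several potentials.

### What is new

We derive Theorem A from the following stronger statement.

**Theorem 1.** *Let $\omega,\eta\in(0,1]$, possibly depending on $n$. Suppose each round adds a weight in $[\omega,1]$ to a single bin, where both the bin and the weight may be random. Put $v_i=n\,\mathbb E_t\Delta y_i$. Suppose that in every round the average of $v_i$ is*
$$\text{at most }-\eta(1-\delta)\text{ on every top set,}\qquad\text{at least }\eta\delta\text{ on every bottom set.}\tag{1}$$
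*Then, with $\alpha=\omega\eta^2/4000$,*
$$\mathbb E\sum_i e^{\alpha|y_i^t|}\le\frac{2n}{\alpha}\qquad\text{for all }t\ge0.$$

The idea is that the two rates in (1) always sum to $\eta$, and relative rates of decay add when potentials are multiplied. So we multiply the two one-sided potentials instead of adding them. Then $\delta$ enters the main term of the drift only as the weight in a convex combination, and never has to be controlled. The proof needs no concentration inequalities, couplings, stopping times or preliminary gap bound.

Theorem 1 also bounds the gap when the bias tends to zero, a regime raised in the conclusion of [1]. We do not claim that the dependence on $\eta$ is optimal.

Section 2 gives two elementary tools, Section 3 proves Theorem 1, and Section 4 deduces Theorem A. Section 5 proves Theorem B by a shortened form of the original argument. No outside results are used.

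**Credits.** The hyperbolic cosine potential for allocations comes from [4], and exponential potentials with an offset appear in [1, 6]. Lemma 2 abstracts the adjusted-potential argument of [1]. Step 3 below is a variant of a counting argument that [1] uses for filling processes. Products of hyperbolic cosines are used in [7] for a different purpose, to control orthogonal coordinates that each have their own inward drift.

## 2. Two tools

The first tool is summation by parts. If $c_1\ge\dots\ge c_m\ge0$ and $a_1+\dots+a_k\le k\theta$ for all $k\le m$, then
$$\sum_i c_ia_i=\sum_k(c_k-c_{k+1})(a_1+\dots+a_k)\le\theta\sum_i c_i,\tag{2}$$
where $c_{m+1}=0$.

The second says that it is enough for a potential to contract on average over time.

**Lemma 2.** *Let $V^t\ge0$ and $r^t\in[-1,1]$ be determined by the history up to time $t$, with $V^0$ constant. Let $\beta,\rho>0$ and let $1\le N\le n$ be an integer. Suppose that*
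$$n\,\mathbb E_t\Delta V\le-r^tV^t+\beta\quad\text{for all }t,$$
*and that any $N$ consecutive terms of $(r^t)$ always have average at least $\rho$. Then $\mathbb EV^t\le3V^0+15\beta/\rho$ for all $t$.*

*Proof.* Fix $s$, and put $R_j=(r^s+\dots+r^{s+j-1})/n\in[-1,1]$ for $0\le j\le N$. The value $R_{j+1}$ is known at time $s+j$, and $1-z\le e^{-z}$. Hence, for $j<N$,
$$\mathbb E_{s+j}\big[e^{R_{j+1}}V^{s+j+1}\big]\le e^{R_j}V^{s+j}+e\beta/n.$$
It follows that $\mathbb E[e^{R_j}V^{s+j}]\le\mathbb EV^s+e\beta j/n$ for $j\le N$.

Let $L=V^0+e\beta/\rho$, and suppose $\mathbb EV^s\le L$. Since $R_N\ge\rho N/n$,
$$\mathbb EV^{s+N}\le e^{-\rho N/n}(1+\rho N/n)L\le L.$$
So $\mathbb EV^s\le L$ at all multiples $s$ of $N$. At the times in between, $\mathbb EV^{s+j}\le e(L+e\beta)\le3V^0+15\beta/\rho$, because $\rho\le1$. ∎

## 3. Proof of Theorem 1

Put $\kappa=14\alpha/\eta<1/100$ and $f(z)=\cosh\big(\alpha(z-1)^+\big)-1$. The potential is
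$$\boxed{\,V=AB,\qquad A=\kappa+\langle f(y)\rangle,\qquad B=\kappa+\langle f(-y)\rangle.\,}$$

Let $S(z)=\sinh(\alpha z^+)$ and $C(z)=\cosh(\alpha z)\mathbf 1_{z>0}$. Then $f'(z)=\alpha S(z-1)$, and for all real $z$,
$$\max\{f(z),\alpha z^+\}\le S(z)\le C(z)\le\tfrac54\big(\mathbf 1_{z>0}+f(z)\big),\qquad S(z)-S(z-2)\le2\alpha C(z).\tag{3}$$
The upper bound on $C$ uses $\cosh(a+\alpha)\le e^\alpha\cosh a$ and $e^\alpha\le\frac54$. The last inequality holds because the slope of $S$ to the left of $z$ is at most $\alpha C(z)$.

Write $S_\pm=\langle S(\pm y)\rangle$ and $C_\pm=\langle C(\pm y)\rangle$. Since $\langle y\rangle=0$, we may define
$$D=\langle y^+\rangle=\langle y^-\rangle,\qquad d=\min(D,1).$$
Averaging (3) over the bins gives
$$\begin{aligned}\max\{A-\kappa,\alpha d\}&\le S_+\le C_+\le\tfrac54(\delta+A),\\ \max\{B-\kappa,\alpha d\}&\le S_-\le C_-\le\tfrac54(1-\delta+B).\end{aligned}\tag{4}$$

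### Step 1: the two factors

Let $u_i\in[0,1]$ be the weight that bin $i$ receives in this round, and let $\sigma=\langle u\rangle\le1/n$. Then $\Delta y_i=u_i-\sigma\in[-1/n,1]$. By the mean value theorem,
$$\Delta A=\alpha\langle\xi\,\Delta y\rangle,\qquad\Delta B=-\alpha\langle\zeta\,\Delta y\rangle,$$
where $S(y_i-2)\le\xi_i\le S(y_i)$ and $S(-y_i-2)\le\zeta_i\le S(-y_i)$. By the last inequality of (3),
$$\begin{aligned}\xi_i\Delta y_i&\le S(y_i)u_i-S(y_i-2)\sigma\le S(y_i)\Delta y_i+2\alpha C(y_i)/n,\\ -\zeta_i\Delta y_i&\le S(-y_i)\sigma-S(-y_i-2)u_i\le-S(-y_i-2)\Delta y_i+2\alpha C(-y_i)/n.\end{aligned}$$

Apply (2) to the overloaded bins, heaviest first, and to the underloaded bins, lightest first. Hypothesis (1) gives
$$\langle S(y)v\rangle\le-\eta(1-\delta)S_+,\qquad-\langle S(-y-2)v\rangle\le-\eta\delta\langle S(-y-2)\rangle\le-\eta\delta S_-+2\alpha C_-.$$
Combining these estimates, and bounding $C_\pm$ by (4), we get
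$$n\,\mathbb E_t\Delta A\le-\alpha\eta(1-\delta)S_++5\alpha^2(\delta+A),\tag{5}$$
$$n\,\mathbb E_t\Delta B\le-\alpha\eta\delta S_-+5\alpha^2(1-\delta+B).\tag{6}$$

All the increments $\Delta y_i$ lie in $[-1/n,1]$, so $-\Delta y_i\Delta y_j\le1/n$ for all $i,j$. Since $\xi,\zeta\ge0$, this gives
$$n\,\Delta A\,\Delta B\le\alpha^2S_+S_-\le2\alpha^2(\delta+A)(1-\delta+B).\tag{7}$$

### Step 2: the product

Substitute (5)–(7) into $\Delta V=B\,\Delta A+A\,\Delta B+\Delta A\,\Delta B$, and use $\delta(1-\delta)\le\frac14$:
$$n\,\mathbb E_t\Delta V\le(1-\delta)\big[7\alpha^2A-\alpha\eta S_+B\big]+\delta\big[7\alpha^2B-\alpha\eta S_-A\big]+12\alpha^2V+\tfrac12\alpha^2.\tag{8}$$

We split $\alpha\eta S_+B$ into two halves. Since $S_+\ge A-\kappa$ and $\eta B\ge\eta\kappa=14\alpha$,
$$\tfrac12\alpha\eta S_+B\ge7\alpha^2(A-\kappa).$$
By (4) we also have $\eta dA=\eta d(A-\kappa)+14\alpha d\le15S_+$, so
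$$\tfrac12\alpha\eta S_+B\ge\alpha\eta^2d\,V/30.$$

Thus the first bracket in (8) is at most $7\alpha^2\kappa-\alpha\eta^2d\,V/30$. By symmetry, so is the second, and $\delta$ drops out. As $7\kappa\le\frac12$, we conclude that
$$n\,\mathbb E_t\Delta V\le-rV+\alpha^2,\qquad\text{where}\quad r=\frac{\alpha\eta^2d}{30}-12\alpha^2\in[-1,1].\tag{9}$$

### Step 3: the loads cannot stay flat

Let $k=\lfloor n/2\rfloor$. Between times $t$ and $t+k$, the mean load rises by at least $\omega k/n$, while at least $n-k$ bins receive nothing. Each of these bins satisfies
$$(y_i^t)^++(y_i^{t+k})^-\ge y_i^t-y_i^{t+k}\ge\omega k/n.$$
Since $\frac13\le k/n\le\frac12$, we have, deterministically,
$$D^t+D^{t+k}\ge\Big(1-\frac kn\Big)\frac{\omega k}n\ge\frac{2\omega}9.$$
Hence also $d^t+d^{t+k}\ge2\omega/9$. So $d$ has average at least $\omega/9$ over any $2k$ consecutive rounds, and $r$ has average at least
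$$\frac{\alpha\eta^2\omega}{270}-12\alpha^2=\Big(\frac{4000}{270}-12\Big)\alpha^2\ge2\alpha^2.$$

Apply Lemma 2 to (9), with $N=2k$, $\beta=\alpha^2$, $\rho=2\alpha^2$ and $V^0=\kappa^2$. It gives $\mathbb EV^t\le8$ for all $t$.

Finally, $V\ge\kappa\langle f(y)+f(-y)\rangle=\kappa\langle f(|y|)\rangle$. Also $e^{\alpha|z|}\le2\cosh(\alpha z)\le\frac52\big(1+f(|z|)\big)$ by (3). Therefore
$$\mathbb E\big\langle e^{\alpha|y^t|}\big\rangle\le\frac52+\frac{20}\kappa\le\frac2\alpha.\qquad∎$$

## 4. Proof of Theorem A

Divide all loads by $w_-$ and put $\omega=w_+/w_-$. The expected weight added in a round is $\bar w=1-(1-\omega)P\in[\omega,1]$. We have $v_i=\omega np_i-\bar w$ for overloaded bins, and $v_i=np_i-\bar w$ for underloaded bins.

Under (P), the bounds $\omega\le\bar w\le1$ give (1) with $\eta=\min(\omega k_1,k_2)$.

Under (W), we have $P\le\delta$, since the overloaded bins form a top set. The average of $v_i$ on a top set is at most
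$$\omega-\bar w=-(1-\omega)(1-P)\le-(1-\omega)(1-\delta).$$
Its average on a bottom set is at least
$$\frac{1-P}{1-\delta}-\bar w=\frac{\delta-P}{1-\delta}+(1-\omega)P\ge(1-\omega)\delta.$$
So (1) holds with $\eta=1-\omega$.

In both cases Theorem 1 applies with a constant $\alpha$. By Markov's inequality, in the original units,
$$\Pr\Big[\max_i|y_i^t|>\frac{w_-}\alpha\log\frac{2n^{1+c}}\alpha\Big]\le n^{-c}.\qquad∎$$

## 5. Proof of Theorem B

In this section put
$$\alpha=\tfrac1{216},\qquad g(z)=\big(e^{\alpha(z-2)}-1\big)^+,\qquad V=\langle g(y)\rangle,\qquad h_i=\lceil y_i^-\rceil,\qquad d=\min(\langle h\rangle,1).$$

**Drift.** For $\sigma\ge0$ we have $g(z-\sigma)\le e^{-\alpha\sigma}g(z)$. We also have $g(z+1)-g(z)\le(e^\alpha-1)(g(z)+1)$.

First add the balls, measuring loads against the old mean. If $I$ is underloaded, then by (F2) this does not change $V$. If $I$ is overloaded, only $y_I$ changes, and it rises by $1$. Then raise the mean by $(1+h_I)/n$. In both cases,
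$$V^{t+1}\le e^{-\alpha(1+h_I)/n}V+\frac{e^\alpha-1}n\big(g(y_I)+1\big).$$
The right side is nondecreasing in $y_I$. By (F1) and (2), its expectation is at most its average over all bins:
$$\mathbb E_tV^{t+1}\le\Big(e^{-\alpha/n}\big\langle e^{-\alpha h/n}\big\rangle+\frac{e^\alpha-1}n\Big)V+\frac{e^\alpha-1}n.$$

The function $1-e^{-z}$ is subadditive on $[0,\infty)$, so
$$\sum_i\big(1-e^{-\alpha h_i/n}\big)\ge1-e^{-\alpha\langle h\rangle}\ge\alpha d/2.$$
That is, $\langle e^{-\alpha h/n}\rangle\le1-\alpha d/(2n)$. Using $\frac12\le e^{-\alpha/n}\le1-\frac\alpha n+\frac{\alpha^2}n$ and $e^\alpha-1\le\alpha+\alpha^2$, we obtain
$$n\,\mathbb E_t\Delta V\le-rV+2\alpha,\qquad\text{where}\quad r=\alpha d/4-2\alpha^2.$$

**Time average.** Let $k=\lfloor n/3\rfloor$, and consider the rounds between times $t$ and $t+k$. Discard the bins that are among the two exceptions in (F2) in some round, or that are chosen while overloaded. At most $2k$ bins are discarded.

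A remaining bin either receives no ball, while the mean rises by at least $k/n$, or is underloaded from its last ball until time $t+k$. In the second case $h_i^{t+k}\ge1$. In both cases,
$$(y_i^t)^++h_i^{t+k}\ge k/n.$$
Since $\langle h\rangle\ge\langle y^-\rangle=\langle y^+\rangle$ and $\frac15\le k/n\le\frac13$, it follows that
$$\langle h^t\rangle+\langle h^{t+k}\rangle\ge\Big(1-\frac{2k}n\Big)\frac kn\ge\frac19.$$
Over any $2k$ consecutive rounds, $d$ therefore has average at least $1/18$, and $r$ has average at least $\alpha/72-2\alpha^2=\alpha^2$.

As $V^0=0$, Lemma 2 gives $\mathbb EV^t\le30/\alpha$. Hence
$$\mathbb E\sum_i e^{\alpha y_i^t}\le e^{2\alpha}(1+30/\alpha)\,n\le7000\,n.$$
By Markov's inequality, $\max_i y_i^t\le216\log(7000\,n^{1+c})$ with probability at least $1-n^{-c}$. ∎
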